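\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title[A short proof of a bilinear restriction estimate]{A short proof of a bilinear restriction estimate for the paraboloid in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Oh's sharp bilinear restriction estimate for the paraboloid in $\R^3$ in the range $q>13/4$. The proof does not distinguish tangential from transverse wave packets.
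\end{abstract}

\maketitle

\section{Introduction}

Write $e(u)=e^{2\pi iu}$ and $\Phi(\xi)=(\xi,|\xi|^2)$ for $\xi\in\R^2$. The extension operator of the paraboloid is
\[
Ef(z)=\int_{\R^2} f(\xi)\,e(z\cdot\Phi(\xi))\,d\xi,\qquad z=(x,t)\in\R^2\times\R.
\]
Fix $0<d\le1$, and call two functions on $[-1,1]^2$ \emph{separated} if their supports are at distance at least $d$. Tao, Vargas and Vega \cite{TVV} conjectured that separated functions obey
\begin{equation}\label{bilinear}
\big\||Ef_1Ef_2|^{1/2}\big\|_{L^q(\R^3)}\le C_{p,q,d}\big(\|f_1\|_{p}\|f_2\|_{p}\big)^{1/2}
\end{equation}
exactly when $q\ge3$, $5/q+3/p\le3$ and $5/q+1/p\le2$. The purpose of this note is to give a simpler proof of the following theorem.

\begin{thm}[Oh \cite{Oh}]\label{main}
The estimate \eqref{bilinear} holds for all separated $f_1,f_2$ whenever
\begin{equation}\label{range}
q>\frac{13}{4},\qquad \frac5q+\frac3p<3,\qquad \frac5q+\frac1p<2.
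\end{equation}
\end{thm}

We recall some of the history. Tao \cite{Tao03} proved \eqref{bilinear} for $p=2$ and $q>10/3$, building on Wolff's work on the cone \cite{Wol}. By \cite{TVV}, this gives linear restriction estimates for $q>10/3$. For the linear problem, Guth \cite{Guth} reached $q>13/4$ by polynomial partitioning, Wang \cite{Wang} reached $q>42/13$, and Wang and Wu \cite{WW} reached $q>22/7$. Oh obtained Theorem \ref{main} by combining Guth's method with ideas of Bejenaru \cite{Bej}, and Jin \cite{Jin} has carried Oh's argument over to hyperbolic surfaces. A recent preprint \cite{OAI} announces the linear $L^q\to L^q$ estimate for every $q>3$. Interpolating that estimate with Tao's would give the whole interior of the conjectured bilinear range, but this route passes through the full restriction conjecture in $\R^3$. We use none of these restriction theorems.

Let us compare our argument with that of \cite{Oh}. Both start from Guth's partition, which reduces the problem on a cube of side $R$ to the \emph{wall} $W$, a neighborhood of width about $R^{1/2}$ of an algebraic surface. The difficulty is that the wave packets of $f_1$ may be tangent to the surface while those of $f_2$ are not. In \cite{Oh} this is resolved by controlling the tangent planes, separating high and low angles, partitioning a second time, and sorting tubes into tangential and transverse ones and by the length of their intersection with $W$. Neighborhoods of curves form a further case, which uses Tao's theorem.

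We replace this case analysis by two estimates, neither of which mentions an angle between a tube and the surface. Normalize $\|f_1\|_2=\|f_2\|_2=1$, and ignore small powers of $R$ and powers of $\|f_i\|_\infty$.
\begin{itemize}
\item After removing a part that is controlled by induction on scales, the product $|Ef_1Ef_2|$ leaves a remainder $G$ with $\int G^2\lesssim R^{-1/2}$. This holds on the whole cube and has nothing to do with the surface.
\item Each function separately satisfies $\int_W|Ef_i|^2\lesssim R^{5/6}$, so $\int_WG\lesssim R^{5/6}$.
\end{itemize}
H\"older's inequality then gives $\int_WG^{13/8}\lesssim (R^{5/6})^{3/8}(R^{-1/2})^{5/8}=1$, as required. With the trivial bound $R$ in place of $R^{5/6}$, the same computation gives Tao's exponent.

The ingredients have known sources, and our contribution is the way they are combined. The cellular case is Guth's. The first estimate is that of Wolff and Tao. We prove it with weights instead of pigeonholing, in the spirit of the wave tables of \cite{Tao01} (see also \cite{Can}). Wolff's argument was combined with polynomial partitioning in a different way in \cite{Wang}. The second estimate rests on the polynomial Wolff axioms of Katz and Rogers \cite{KR}, and the gain it extracts from tubes that meet $W$ briefly is also present in \cite{Oh} and \cite{Zahl}. The passage from local to global estimates follows the sparse ball method of \cite{Tao99}. All of these steps are proved below. We quote only the polynomial partitioning theorem, Wongkew's volume bound, textbook facts on semi-algebraic sets, and the Stein--Tomas--Strichartz inequality $\|Ef\|_4\lesssim\|f\|_2$ \cite{Str}.

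\subsection{Notation}
Constants implicit in $\lesssim$, $\simeq$ and $O(\cdot)$ may depend on $p,q,d$. Any other dependence is shown by a subscript. We write $N_\rho(X)$ for the closed $\rho$-neighborhood of a set or point $X$, $\cZ(P)$ for the zero set of a polynomial $P$, and $\Box_R=[0,R]^3$. Put
\[
\|f\|_{*,R}=\sup_\theta\Big(\frac1{|\theta|}\int_\theta|f|^2\Big)^{1/2},
\]
where $\theta$ runs over all axis-parallel squares of side $R^{-1/2}$. Covering large squares by small ones shows that, for $f$ supported in $[-2,2]^2$ and $1\le R'\le R$,
\begin{equation}\label{norms}
\|Ef\|_\infty\lesssim\|f\|_2\lesssim\|f\|_{*,R'}\lesssim\|f\|_{*,R}\le\|f\|_\infty .
\end{equation}

\section{Preliminaries}

We first set up wave packets. Let $0<\delta\le1/10$, let $R$ be large in terms of $\delta$, and put $\rho=R^{1/2+\delta}$. Fix a real $\psi\in C_c^\infty((-1,1)^2)$ with $\sum_{k\in\Z^2}\psi(\cdot-k)^2=1$. For $\omega\in R^{-1/2}\Z^2$ let $\theta_\omega=\omega+R^{-1/2}[-1,1]^2$ and $\psi_\omega(\xi)=\psi(R^{1/2}(\xi-\omega))$. To each such $\omega$ and each $y\in\frac12R^{1/2}\Z^2$ we attach a tube and a function:
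\[
T=\{(x,t):0\le t\le R,\ |x-y+2t\omega|\le\rho\},\qquad
\varphi_T(\xi)=\tfrac12R^{1/2}\psi_\omega(\xi)e(-y\cdot\xi).
\]
We call $\omega=\omega(T)$ the \emph{frequency} of $T$, and the line $\{(y-2t\omega,t):t\in\R\}$ its \emph{axis}. Let $\T$ be the set of all these tubes. Given $f$ and $\bS\subset\T$, write
\[
c_T=\langle f,\varphi_T\rangle,\qquad f[\bS]=\sum_{T\in\bS}c_T\varphi_T .
\]

\begin{lem}[Wave packet decomposition]\label{wp}
Let $f\in L^2$ be supported in $[-2,2]^2$, and let $\bS\subset\T$.
\begin{enumerate}
\item $f=f[\T]$ and $\sum_{T:\,\omega(T)=\omega}|c_T|^2=\|f\psi_\omega\|_2^2$. In particular $\sum_T|c_T|^2=\|f\|_2^2$.
\item $\|f[\bS]\|_2^2\le\sum_{T\in\bS}|c_T|^2$ and $\|f[\bS]\|_{*,R}\lesssim\|f\|_{*,R}$. Also $\supp f[\bS]\subset N_{3R^{-1/2}}(\supp f)$.
\item $\|E\varphi_T\|_\infty\lesssim R^{-1/2}$, and $\sum_{T\not\ni z}|c_TE\varphi_T(z)|\le R^{-100}\|f\|_2$ for every $z\in\Box_R$.
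\end{enumerate}
\end{lem}

\begin{proof}
For (1), expand $f\psi_\omega$ in a Fourier series on $\theta_\omega$, multiply by $\psi_\omega$, and sum in $\omega$. This works for any $L^2$ function, so the first bound in (2) follows by duality. The rest of (2) holds because $\varphi_T$ is supported in $\theta_{\omega(T)}$ and a square of side $R^{-1/2}$ meets $O(1)$ squares $\theta_\omega$. For (3), a change of variables gives
\[
|E\varphi_T(x,t)|=\tfrac12R^{-1/2}\Big|\int\psi(\zeta)\,e(t|\zeta|^2/R)\,e\big(R^{-1/2}(x-y+2t\omega)\cdot\zeta\big)\,d\zeta\Big|.
\]
When $0\le t\le R$, this is $O_n\big((1+R^{-1/2}|x-y+2t\omega|)^{-n}\big)$ for every $n$. Now use $|c_T|\le\|f\|_2$ and sum over $y$ and over the $O(R)$ frequencies that occur.
\end{proof}

Next we state two known results on polynomials. The first goes back to \cite{GK}.

\begin{lem}[Polynomial partitioning, {\cite[Theorem 1.4]{Guth}}]\label{partition}
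Let $g\in L^1(\R^3)$ be non-negative and non-zero, and let $D\ge1$. There is a non-zero polynomial $P$ of degree at most $D$ such that $\R^3\setminus\cZ(P)$ is a union of $\simeq D^3$ disjoint open sets $O_k$, on all of which $g$ has the same integral.
\end{lem}

\begin{lem}[Wongkew \cite{Won}]\label{wongkew}
Let $P\ne0$ be a polynomial on $\R^3$ of degree at most $D$, and let $0<\rho\le R$. Then $S=N_\rho(\cZ(P))\cap[-R,R]^3$ has volume $|S|\lesssim_D\rho R^2$.
\end{lem}

Finally, we need to know how long a line of a given direction can stay in $S$. Recall that a set is \emph{semi-algebraic} if it is a finite union of sets defined by finitely many polynomial equations and inequalities, and that a map is semi-algebraic if its graph is. We use the following facts \cite[Chapters 2, 3, 6, 7]{vdD}.
\begin{enumerate}
\item[(S1)] A set defined from semi-algebraic sets by a first-order formula is semi-algebraic.
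\item[(S2)] Let $Y\subset\R^m\times\R^n$ be semi-algebraic. The number of connected components of the fiber $Y_u$ is bounded independently of $u\in\R^m$, and some semi-algebraic map selects a point from each non-empty fiber.
\item[(S3)] A semi-algebraic map on $\R^m$ is $C^1$ on an open set of full measure.
\end{enumerate}
The next lemma is a form of the theorem of Katz and Rogers \cite{KR}. Its proof is their Jacobian argument, in the simplified form found in \cite{BS}.

\begin{lem}\label{kakeya}
For $S$ as in Lemma \ref{wongkew}, there is a function $L:\R^2\to[0,\infty)$ such that
\[
\int_{\R^2}L^3\lesssim_D\rho R^2\qquad\text{and}\qquad|\{t:(y-2t\xi,t)\in S\}|\le L(\xi)\quad\text{for all }y,\xi\in\R^2 .
\]
\end{lem}

\begin{proof}
Assume $S\neq\emptyset$. Since $S$ is compact, for each $\xi$ there is a longest segment of the form $\{(y-2t\xi,t):t\in J\}$ in $S$, where $J$ is a compact interval. Regard $\rho$, $R$ and the coefficients of $P$ as parameters. By (S1) and (S2), we can choose $y=y(\xi)$ and the endpoints of $J=J(\xi)$ semi-algebraically in $\xi$ and the parameters jointly. The bounds given by (S2) below therefore depend only on $D$. Every line meets $S$ in $O_D(1)$ intervals, so $L(\xi)=C_D|J(\xi)|$ has the second property.

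By (S3), $y$ is $C^1$ on an open set $\Omega$ of full measure. For fixed $t$, the map $\xi\mapsto y(\xi)-2t\xi$ sends $\{\xi:t\in J(\xi)\}$ into the slice $S_t=\{x:(x,t)\in S\}$. A point of $\Omega$ where the Jacobian is non-zero is isolated in its fiber, so each fiber has $O_D(1)$ such points by (S2). The area formula gives
\[
\int_{\{\xi\in\Omega\,:\,t\in J(\xi)\}}|\det(\nabla y(\xi)-2t\,\mathrm{Id})|\,d\xi\lesssim_D|S_t| .
\]
The determinant is a quadratic polynomial in $t$ with leading coefficient $4$, so the integral of its absolute value over $J(\xi)$ is $\gtrsim|J(\xi)|^3$. Integrating in $t$ gives $\int|J(\xi)|^3d\xi\lesssim_D|S|$, and Lemma \ref{wongkew} finishes the proof.
\end{proof}

\section{A proof of Theorem \ref{main}: polynomial partitioning}

Cut $[-1,1]^2$ into $O(1)$ equal squares of side $r\simeq d$, with $r\le d/20$. By the triangle inequality in $L^{q/2}$, we may assume that $f_i$ is supported in one such square $\tau_i$, where $\dist(\tau_1,\tau_2)\ge10r$. The sets $U_i=N_r(\tau_i)$ have diameter at most $4r$ and are at distance at least $8r$. Hence
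\begin{equation}\label{transversal}
(\omega-\omega')\cdot(\omega-\omega'')\ge32r^2\qquad\text{for }\omega\in U_1\text{ and }\omega',\omega''\in U_2,
\end{equation}
and likewise with $U_1$ and $U_2$ exchanged.

For $R\ge1$, say that $(f_1,f_2)$ is \emph{$R$-admissible} if $f_i\in L^2$ is supported in $N_{R^{-1/4}}(\tau_i)$ for $i=1,2$. The margin is there because wave packets enlarge supports slightly. The theorem will follow from a local estimate.

\begin{prop}\label{local}
Let $13/4<q\le10/3$, and put $a=2q-5$ and $b=5-3q/2$. For every $\epsilon>0$, every cube $\Box$ of side $R\ge1$ parallel to the axes, and every $R$-admissible pair,
\begin{equation}\label{localest}
\int_{\Box}|Ef_1Ef_2|^{q/2}\lesssim_\epsilon R^\epsilon\prod_{i=1}^2\|f_i\|_2^{a}\,\|f_i\|_{*,R}^{b}.
\end{equation}
\end{prop}

Note that $a>3/2$, $b\ge0$ and $a+b=q/2$. In Section \ref{sec:global} we derive the following global consequence.

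\begin{lem}\label{global}
Let $13/4<q\le10/3$, and suppose that $|f_i|\le1_{F_i}$ with $F_i\subset\tau_i$. Then for all $\epsilon>0$ and $0<\lambda\le1$,
\[
|\{z\in\R^3:|Ef_1Ef_2(z)|>\lambda\}|\lesssim_\epsilon\lambda^{-q/2-\epsilon}\,(|F_1||F_2|)^{q-5/2}.
\]
\end{lem}

Let us first deduce Theorem \ref{main}. The case $q=\infty$ is trivial, and by H\"older's inequality we may take $p<\infty$. Suppose that $|f_i|\le1_{F_i}$ and put $m=|F_1||F_2|$, so that $|Ef_1Ef_2|\le m\le1$. Apply Lemma \ref{global} with an exponent $q_0$ satisfying $13/4<q_0<\min(q,10/3)$, and with $\epsilon<(q-q_0)/2$. This gives
\[
\int_{\R^3}|Ef_1Ef_2|^{q/2}\lesssim_{q_0,\epsilon}m^{q_0-5/2}\int_0^m\lambda^{(q-q_0)/2-\epsilon-1}\,d\lambda\lesssim_{q_0,\epsilon}m^{\gamma q/2},\qquad\gamma=\frac{q+q_0-5-2\epsilon}{q}.
\]
As $q_0\to\min(q,10/3)$ and $\epsilon\to0$, the exponent $\gamma$ tends to $\min(2-\frac5q,1-\frac5{3q})$, which exceeds $1/p$ by \eqref{range}. Fix $q_0$ and $\epsilon$ with $\gamma>1/p$. Now let $\|f_1\|_p=\|f_2\|_p=1$, and split $\tau_i$ into the sets $\{|f_i|\le1\}$ and $\{2^{k-1}<|f_i|\le2^k\}$, $k\ge1$. The $k$-th set has measure $O(2^{-kp})$, so
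\[
\|Ef_1Ef_2\|_{q/2}\lesssim\sum_{k,l\ge0}2^{(k+l)(1-p\gamma)}\lesssim1 .
\]
This is \eqref{bilinear}.

\subsection{Induction on scales}
We turn to Proposition \ref{local}. Let $A(R)$ be the best constant that can replace $R^\epsilon$ in \eqref{localest}, with $\le$ in place of $\lesssim_\epsilon$. Multiplying $f_i$ by $e(z_0\cdot\Phi)$ translates $Ef_i$, so it is enough to consider $\Box=\Box_R$. By \eqref{norms}, $A(R)\lesssim R^3$. We will show that for every integer $K\ge16$, every $0<\delta\le1/10$ and all $R\ge R_0(K,\delta)$,
\begin{equation}\label{recursion}
A(R)\le C_0A(R/K)+C_{K,\delta}R^{9\delta},
\end{equation}
where $C_0$ depends only on $q$ and $d$. Given a small $\epsilon>0$, take $\delta=\epsilon/9$ and $K^\epsilon\ge2C_0$. Then \eqref{recursion} gives $A(R)\lesssim_\epsilon R^\epsilon$ by induction, which is the proposition.

To prove \eqref{recursion}, fix an $R$-admissible pair with $\|f_1\|_2=\|f_2\|_2=1$, and put
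\[
\cI=\int_{\Box_R}|Ef_1Ef_2|^{q/2},\qquad M=\|f_1\|_{*,R}\|f_2\|_{*,R}\gtrsim1 .
\]
We may assume $\cI>0$, and we must bound $\cI$ by $M^b$ times the right side of \eqref{recursion}. Let $c_{i,T}$ be the wave packet coefficients of $f_i$. Since $R$ is large, $c_{i,T}\ne0$ forces $\omega(T)\in U_i$.

Divide $\Box_R$ into $K^3$ closed cubes $B$ of side $R/K$. For any $\bS_1,\bS_2\subset\T$, the functions $g_i=f_i[\bS_i]$ form an $(R/K)$-admissible pair, because $R^{-1/4}+3R^{-1/2}\le(R/K)^{-1/4}$. Hence Lemma \ref{wp}(2) and \eqref{norms} give
\begin{equation}\label{smaller}
\int_B|Eg_1Eg_2|^{q/2}\lesssim A(R/K)\,M^b\,(\|g_1\|_2\|g_2\|_2)^a .
\end{equation}

Since $a>3/2$, we can fix $D=D(K)$ with $K^3D^{3-2a}\le1$. Apply Lemma \ref{partition} to $1_{\Box_R}|Ef_1Ef_2|^{q/2}$, and define the wall and the cells by
\[
W=\Box_R\cap N_\rho(\cZ(P)),\qquad O_k'=(\Box_R\cap O_k)\setminus W .
\]
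We are in \emph{the wall case} if $W$ contributes at least half of $\cI$, and in \emph{the cellular case} otherwise.

\subsection{The cellular case}
Here we follow \cite{Guth}. Each of the $\simeq D^3$ cells contributes $O(D^{-3}\cI)$, and together they contribute at least $\cI/2$. So $\gtrsim D^3$ of them contribute $\gtrsim D^{-3}\cI$ each.

Let $f_{i,k}=f_i[\{T:T\cap O_k'\ne\emptyset\}]$. If $z\in T\cap O'_k$, then the ball $N_\rho(z)$ misses $\cZ(P)$ and so lies in $O_k$. Thus the axis of $T$ meets $O_k$. A line meets at most $D+1$ of the sets $O_k$, so Lemma \ref{wp} gives $\sum_k\|f_{i,k}\|_2^2\le D+1$. Among the cells just selected there is therefore one with $\|f_{1,k}\|_2^2+\|f_{2,k}\|_2^2\lesssim D^{-2}$. On this cell $Ef_i=Ef_{i,k}+O(R^{-100})$ by Lemma \ref{wp}(3). Summing \eqref{smaller} over the cubes $B$, we obtain
\[
\cI\lesssim D^3\int_{\Box_R}|Ef_{1,k}Ef_{2,k}|^{q/2}+D^3R^{-100}\lesssim K^3D^{3-2a}A(R/K)M^b+1\lesssim(A(R/K)+1)M^b .
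\]
This is the required bound.

\section{A proof of Theorem \ref{main}: the wall case}

We keep the notation of the previous section. The two estimates described in the introduction are as follows.

\begin{lem}\label{walllemma}
For $i=1,2$ and $0\le s\le1/3$,
\[
\int_W|Ef_i|^2\lesssim_DR^{1+\delta}\big(R^{-1/2}\|f_i\|_{*,R}^2\big)^s .
\]
\end{lem}

\begin{lem}\label{wolfftao}
There are sets $\bS_{i,B}\subset\T$ such that, for each $i$, every tube belongs to $\bS_{i,B}$ for at most $27$ cubes $B$, and such that the functions $f_{i,B}=f_i[\bS_{i,B}]$ satisfy
\[
\sum_B\int_B|Ef_1Ef_2-Ef_{1,B}Ef_{2,B}|^2\lesssim_KR^{-1/2+9\delta}.
\]
\end{lem}

Assuming these lemmas, we finish the proof of \eqref{recursion}. On $\Box_R$ define
\[
G_0=\sum_B1_B|Ef_{1,B}Ef_{2,B}|,\qquad G=\max(|Ef_1Ef_2|-G_0,\,0).
\]
In the wall case, $\cI\lesssim\int G_0^{q/2}+\int_WG^{q/2}$. We have $\sum_B\|f_{i,B}\|_2^2\le27$ and $a\ge1$, so \eqref{smaller} and the Cauchy--Schwarz inequality give
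\[
\int G_0^{q/2}\lesssim A(R/K)M^b\sum_B(\|f_{1,B}\|_2\|f_{2,B}\|_2)^a\lesssim A(R/K)M^b .
\]
Next take $s=b/(2-q/2)=(10-3q)/(4-q)$, which lies in $[0,1/3]$ because $13/4<q\le10/3$. Since $G\le|Ef_1Ef_2|$, Lemma \ref{walllemma} gives $\int_WG\lesssim_KR^{1+\delta}(R^{-1/2}M)^s$. Lemma \ref{wolfftao} gives $\int G^2\lesssim_KR^{-1/2+9\delta}$. By H\"older's inequality,
\[
\int_WG^{q/2}\le\Big(\int_WG\Big)^{2-\frac q2}\Big(\int G^2\Big)^{\frac q2-1}\lesssim_KR^{9\delta}\,R^{(2-\frac q2)-\frac b2-\frac12(\frac q2-1)}M^b=R^{9\delta}M^b .
\]
This proves \eqref{recursion}, and with it Proposition \ref{local}.

\subsection{Proof of Lemma \ref{walllemma}}
We drop the index $i$. The case $s=0$ is Plancherel's theorem in $x$, so it suffices to treat $s=1/3$. Let $\bS_t$ be the set of tubes that meet $W$ at height $t$, and let $W_t=\{x:(x,t)\in W\}$. By Lemma \ref{wp} and Plancherel's theorem,
\begin{equation}\label{slice}
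\int_{W_t}|Ef(x,t)|^2\,dx\lesssim\|f[\bS_t]\|_2^2+R^{-100}\le\sum_{T\in\bS_t}|c_T|^2+R^{-100}.
\end{equation}
Let $L$ be given by Lemma \ref{kakeya} for $S=N_{5\rho}(\cZ(P))\cap[-5R,5R]^3$. Suppose that $T\in\bS_t$ has parameters $(\omega,y)$. For every $\xi\in\theta_\omega$, the point $(y-2t\xi,t)$ is within $4\rho$ of $W$, and so lies in $S$. Therefore
\[
|\{t:T\in\bS_t\}|\le L_\omega:=\inf_{\theta_\omega}L,\qquad\text{and}\qquad\sum_\omega L_\omega^3\lesssim R\int L^3\lesssim_DR^{7/2+\delta}.
\]
The numbers $m_\omega=\|f\psi_\omega\|_2^2$ sum to $1$ and are $O(R^{-1}\|f\|_{*,R}^2)$, so $\sum m_\omega^{3/2}\lesssim R^{-1/2}\|f\|_{*,R}$. Integrate \eqref{slice} in $t$ and apply H\"older's inequality:
\[
\int_W|Ef|^2\lesssim\sum_\omega L_\omega m_\omega+R^{-99}\lesssim_DR^{7/6+\delta}\big(R^{-1/2}\|f\|_{*,R}\big)^{2/3}=R^{5/6+\delta}\|f\|_{*,R}^{2/3}.
\]
This is the case $s=1/3$.\qed

\subsection{Proof of Lemma \ref{wolfftao}}
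Tile each $B$ by equal cubes $Q$ of side between $R^{1/2}$ and $2R^{1/2}$. We only need tubes with frequency in $U_1\cup U_2$. If such a tube meets a cube $Q$ with center $(x_0,t_0)$, then
\begin{equation}\label{through}
x-x_0+2(t-t_0)\,\omega(T)=O(\rho)\qquad\text{for all }(x,t)\in T .
\end{equation}
We use two counting facts.
\begin{enumerate}
\item[(a)] At most $O(R^{2\delta})$ tubes of a given frequency meet $Q$.
\item[(b)] If $\dist(Q,Q')\ge R/K$, then at most $O_K(R^{4\delta})$ tubes meet both $Q$ and $Q'$.
\end{enumerate}
The first is clear. For the second, if such a tube exists, \eqref{through} forces the heights of $Q$ and $Q'$ to differ by $\gtrsim R/K$. It then confines $\omega(T)$ to a disc of radius $O(K\rho/R)$, and we apply (a).

\emph{Choice of the sets.} Define
\[
H(Q)=\sum_{T:\,T\cap Q\neq\emptyset}|c_{2,T}|^2,\qquad w(T,B)=\sum_{Q\subset B:\,Q\cap T\ne\emptyset}H(Q).
\]
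Let $B(T)$ be a cube that maximizes $w(T,B)$, and let $w(T)$ be the maximum. Let $\bS_{1,B}$ consist of the tubes $T$ for which $B(T)$ touches or equals $B$. Define $\bS_{2,B}$ in the same way, with $f_1$ in place of $f_2$. Each tube lies in at most $27$ sets of each family. Now
\[
Ef_1Ef_2-Ef_{1,B}Ef_{2,B}=E(f_1-f_{1,B})\,Ef_2+Ef_{1,B}\,E(f_2-f_{2,B}).
\]
By symmetry, it suffices to prove that for each $B$ and each $\bS\subset\T$,
\begin{equation}\label{goal}
\int_B\big|E(f_1-f_{1,B})\,E(f_2[\bS])\big|^2\lesssim_KR^{-1/2+9\delta}.
\end{equation}

\emph{Orthogonality on a small cube.} Fix $Q\subset B$. Consider the pairs $\pi=(T_1,T_2)$ of tubes meeting $Q$ for which $T_1\notin\bS_{1,B}$, $T_2\in\bS$, and $c_\pi:=c_{1,T_1}\overline{c_{2,T_2}}\ne0$. For such a pair $w(T_1)\ge H(Q)>0$. Write $\omega_i=\omega(T_i)$ and $u_\pi=E\varphi_{T_1}\overline{E\varphi_{T_2}}$. By Lemma \ref{wp}(3), the integrand in \eqref{goal} is $\lesssim|\sum_\pi c_\pi u_\pi|^2+R^{-200}$ on $Q$. The last term is negligible.

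We have $|u_\pi|\lesssim R^{-1}$, and the Fourier transform of $u_\pi$ is supported within $O(R^{-1/2})$ of $\Phi(\omega_1)-\Phi(\omega_2)$. Majorize $1_Q$ by a non-negative function with integral $O(R^{3/2})$ and Fourier support in $N_{R^{-1/2}}(0)$, and expand the square. Only pairs $\pi,\pi'$ with
\begin{equation}\label{resonance}
\big|\big(\Phi(\omega_1)-\Phi(\omega_2)\big)-\big(\Phi(\omega_1')-\Phi(\omega_2')\big)\big|\le CR^{-1/2}
\end{equation}
contribute. Denote this symmetric relation by $\pi\sim\pi'$. From the inequality
\[
2|c_\pi c_{\pi'}|\le|c_\pi|^2\frac{w(T_1')}{w(T_1)}+|c_{\pi'}|^2\frac{w(T_1)}{w(T_1')}
\]
we get
\begin{equation}\label{schur}
\int_Q\Big|\sum_\pi c_\pi u_\pi\Big|^2\lesssim R^{-1/2}\sum_{\pi\sim\pi'}|c_\pi c_{\pi'}|\le R^{-1/2}\sum_\pi\frac{|c_\pi|^2}{w(T_1)}\sum_{\pi':\,\pi'\sim\pi}w(T_1').
\end{equation}
We claim that, for every $\pi$,
\begin{equation}\label{claim}
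\sum_{\pi':\,\pi'\sim\pi}w(T_1')\lesssim_KR^{9\delta}.
\end{equation}
Granting this, the sum over $T_2$ in \eqref{schur} produces at most $H(Q)$. Summing over $Q\subset B$, we bound the left side of \eqref{goal} by a constant depending on $K$ times
\[
R^{-1/2+9\delta}\sum_{T_1:\,w(T_1)>0}|c_{1,T_1}|^2\,\frac{w(T_1,B)}{w(T_1)}\le R^{-1/2+9\delta},
\]
as required.

\emph{Proof of the claim.} Let $v=\omega_1-\omega_2$. The first two coordinates of \eqref{resonance} give
\[
\omega_2'=\omega_2+(\omega_1'-\omega_1)+O(R^{-1/2}).
\]
So by (a), each $T_1'$ occurs in $O(R^{2\delta})$ of the pairs $\pi'$. Substituting this into the third coordinate gives
\[
(\omega_1'-\omega_1)\cdot v=O(R^{-1/2}).
\]
Together with \eqref{through}, this shows that every $T_1'$ that occurs, and every small cube meeting it, lies in the slab
\[
\Sigma=\{(x,t):|\ell(x,t)|\le C\rho\},\qquad\ell(x,t)=\big(x-x_0+2(t-t_0)\omega_1\big)\cdot v .
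\]
By definition, $w(T_1')$ is the sum of $H(Q')$ over the cubes $Q'\subset B(T_1')$ that meet $T_1'$. Since $T_1'\notin\bS_{1,B}$, these cubes are at distance at least $R/K$ from $Q$. By (b), each $Q'$ arises from $O_K(R^{4\delta})$ tubes $T_1'$. Hence
\[
\sum_{\pi':\,\pi'\sim\pi}w(T_1')\lesssim_KR^{6\delta}\sum_{Q'\subset\Sigma}H(Q')=R^{6\delta}\sum_T|c_{2,T}|^2\,\#\{Q'\subset\Sigma:Q'\cap T\ne\emptyset\}.
\]
If $c_{2,T}\ne0$, then along the axis of $T$ the function $\ell$ has $t$-derivative $2(\omega_1-\omega(T))\cdot(\omega_1-\omega_2)$. This is $\gtrsim1$ by \eqref{transversal}. So $T\cap\Sigma$ has diameter $O(\rho)$ and meets $O(R^{3\delta})$ small cubes. As $\sum_T|c_{2,T}|^2=1$, this proves \eqref{claim}.\qed

\section{A proof of Theorem \ref{main}: the global estimate}\label{sec:global}

It remains to derive Lemma \ref{global} from Proposition \ref{local}. We find well-separated balls that capture much of the level set, and then show that different balls see almost orthogonal parts of $f_i$.

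Let $X=\{|Ef_1Ef_2|>\lambda\}$ and $X'=\{|Ef_1Ef_2|>\lambda/2\}$, and put $\Lambda=\lceil C/\lambda\rceil$ for a large constant $C$. The function $Ef_1Ef_2$ has gradient $O(1)$, so $N_{1/\Lambda}(z)\subset X'$ for $z\in X$. The inequality $\|Ef_i\|_4\lesssim\|f_i\|_2\le1$ gives $|X'|\le\Lambda^2$. Consequently a $1$-separated subset of $X$ has at most $\Lambda^5$ points, and
\[
\Lambda^{-3}\le\mu(z,R):=|X'\cap N_R(z)|\le\Lambda^2\qquad\text{for }z\in X,\ R\ge1 .
\]

Fix an integer $n\ge10/\epsilon$. For each $z\in X$, one of the $n$ radii $R=\Lambda^{14^k}$, $0\le k<n$, must satisfy $\mu(z,R^{14})\le\Lambda^{5/n}\mu(z,R)$. Choose one radius $R$ that works on a subset of $X$ of measure at least $|X|/n$. Let $\{z_j\}$ be a maximal $R^{14}$-separated set in this subset. Then
\begin{equation}\label{sparse}
|X|\le n\sum_j\mu(z_j,R^{14})\le n\Lambda^{\epsilon/2}\sum_j\mu(z_j,R).
\end{equation}

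Cut $\tau_i$ into squares $\sigma$ of side $h=r/(\Lambda R)$, and set
\[
\phi_{\sigma,j}=h^{-1}1_\sigma\,e(-z_j\cdot\Phi),\qquad f_{i,j}=\sum_{\sigma\subset\tau_i}\langle f_i,\phi_{\sigma,j}\rangle\,\phi_{\sigma,j}.
\]
Then $|f_{i,j}|\le1_{\tau_i}$, and $(f_i-f_{i,j})\,e(z_j\cdot\Phi)$ has mean zero on each $\sigma$. For $|z-z_j|\le R$, the function $e((z-z_j)\cdot\Phi)$ varies by $O(1/\Lambda)$ on each $\sigma$. Thus $Ef_{i,j}=Ef_i+O(1/\Lambda)$ on $N_R(z_j)$. If $C$ is large enough, it follows that
\begin{equation}\label{large}
|Ef_{1,j}Ef_{2,j}|\ge\lambda/4\qquad\text{on }X'\cap N_R(z_j).
\end{equation}

For $j\ne l$, the integral $\int_\sigma e((z_l-z_j)\cdot\Phi)$ is a product of two one-dimensional integrals with quadratic phases. In one of them, the first or the second derivative of the phase has size $\gtrsim|z_j-z_l|\ge R^{14}$ throughout. Since $R\ge\Lambda$, van der Corput's lemma gives
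\[
|\langle\phi_{\sigma,j},\phi_{\sigma,l}\rangle|\lesssim h^{-1}R^{-7}\lesssim\Lambda^{-5}.
\]
There are at most $\Lambda^5$ indices $j$, so the Gram matrix of the unit vectors $(\phi_{\sigma,j})_j$ has absolute row sums $O(1)$. Hence $\sum_j|\langle f_i,\phi_{\sigma,j}\rangle|^2\lesssim\int_\sigma|f_i|^2$, and summing in $\sigma$ gives
\begin{equation}\label{bessel}
\sum_j\|f_{i,j}\|_2^2\lesssim|F_i| .
\end{equation}

Finally, apply Proposition \ref{local} to $(f_{1,j},f_{2,j})$ on the cube of side $2R$ centered at $z_j$, with $\eta=14^{-n}\epsilon/2$ in place of $\epsilon$. Note that $R^\eta\le\Lambda^{\epsilon/2}$. By \eqref{large}, \eqref{bessel} and $a\ge1$,
\[
\sum_j\mu(z_j,R)\lesssim_\epsilon\lambda^{-q/2}R^\eta\sum_j(\|f_{1,j}\|_2\|f_{2,j}\|_2)^a\lesssim\lambda^{-q/2}\Lambda^{\epsilon/2}(|F_1||F_2|)^{a/2}.
\]
Since $a/2=q-5/2$ and $\Lambda\simeq1/\lambda$, inserting this in \eqref{sparse} proves Lemma \ref{global}. The proof of Theorem \ref{main} is complete.\qed

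\end{document}
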